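\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{mythm}{Theorem}[section]
\newtheorem{mylem}[mythm]{Lemma}
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mycor}[mythm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydefn}[mythm]{Definition}
\theoremstyle{remark}
\newtheorem{mypara}[mythm]{}
\numberwithin{equation}{mythm}

\newcommand{\bb}{\mathbb}
\newcommand{\ak}{\mathfrak}
\newcommand{\scr}{\mathscr}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\title{Lattices and Torsion in the $p$-adic Galois Cohomology of Valuation Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be any Henselian valuation field of height $1$ over $\bb{Q}_p$, with completed algebraic closure $C$. We determine, up to almost zero errors, the lattice and the elementary divisors of the torsion in $H^q(G_F,\cO_C(n))$ for all $q$ and $n$. This removes the hypotheses from He's generalization of the theorem of Tate and Hyodo, and replaces its error bounds by exact values. The proof constructs an orthogonal model for the complex of Galois cochains over an ultrapower, by means of $\delta$-rings.
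\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{mypara}
Let $F$ be a Henselian valuation field of height $1$ over $\bb{Q}_p$, $G_F$ its absolute Galois group and $C$ its completed algebraic closure. For complete discretely valued $F$, the groups $H^q(G_F,C(n))$ were computed by Tate \cite{Tate} when the residue field is perfect, and by Hyodo \cite{Hyodo} in general. He \cite{He} extended their results to two classes of possibly non-discrete fields. The field $F$ is called \emph{arithmetic} if the torsion of $\Omega^1_{\cO_F/\bb{Z}_p}$ is killed by a power of $p$, and \emph{geometric} if the different ideals of the extensions $F(\zeta_{p^j})/F$ have bounded valuation. We write $\wh\Omega^q_F=\wh\Omega^q_{\cO_F/\bb{Z}_p}[1/p]$.
\end{mypara}

\begin{mythm}[{\cite[1.4]{He}}]\label{thm:he}
If $F$ is arithmetic, then $H^q(G_F,C(n))$ is $\wh\Omega^q_F$ for $n=q$, is $\wh\Omega^{q-1}_F$ for $n=q-1$, and is zero otherwise. If $F$ is geometric, then $H^q(G_F,C(n))=\wh\Omega^q_F(n-q)$, the twist being taken with respect to the line $C(1)^{G_F}$.
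\end{mythm}

\begin{mypara}\label{para:intro-inv}
Two questions remain. The first is whether every field is covered; this is shown in \cite[1.6]{He} for certain fields of transcendence degree at most $1$ over a local field. The second concerns integral coefficients. Theorem \ref{thm:he} comes from a comparison up to bounded torsion, with a bound that is unspecified in the arithmetic case, and is quadratic in $q$ and dependent on $F$ in the geometric case \cite[9.6, 9.18]{He}. One would like to know the true lattice and the true torsion in $H^q(G_F,\cO_C(n))$.

To state the answer, we normalize $v_p(p)=1$ and $|p|=p^{-1}$, and we put
\[
c=\frac1{p-1}.
\]
Let $\ak d_F\in[0,\infty]$ be the valuation of the annihilator of the torsion in the module of logarithmic differentials of $\cO_F$ (see \ref{defn:d}). It is finite exactly when $F$ is arithmetic. We put $d_F=1+\dim\wh\Omega^1_F$ if $F$ is arithmetic and $d_F=\dim\wh\Omega^1_F$ otherwise. This number may be infinite.

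The lattice in $H^q(G_F,C(n))$ is recorded by the quotient of the supremum norm on cocycles. The torsion is recorded by numbers $\tau^q_1(n)\geq\tau^q_2(n)\geq\cdots\geq0$ defined in \ref{para:normed} and \ref{para:cochains}. Every element of valuation $>\tau_1^q(n)$ kills the torsion of $H^q(G_F,\cO_C(n))$. For non-discrete $F$, the $\tau^q_i(n)$ are the valuations of its elementary divisors (see \ref{lem:meaning}).
\end{mypara}

\begin{mythm}[{see \ref{prop:dichotomy}, \ref{thm:lattice}, \ref{prop:d=e} and \ref{thm:torsion}}]\label{thm:main}
Let $F$ be any Henselian valuation field of height $1$ over $\bb{Q}_p$, and $d=d_F$.
\begin{enumerate}
\item (Dichotomy) The field $F$ is either arithmetic or geometric. Thus {\rm\ref{thm:he}} computes $H^q(G_F,C(n))$ in all cases.
\item (Lattices) Endow $\wh\Omega^q_F$ with the K\"ahler norm {\rm(\ref{para:kahler})}. The isomorphism $\wh\Omega^q_F\to H^q(G_F,C(q))$ is an isometry. If $F$ is arithmetic, the isomorphism $\wh\Omega^{q-1}_F\to H^q(G_F,C(q-1))$ multiplies all norms by $p^{-c-\ak d_F}$.
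\item (Torsion) For $q\geq1$ and $n\in\bb{Z}$, the number $\tau^q_i(n)$ is the $i$-th largest term of the following list, and is $0$ if there is no such term:
\begin{align*}
&c+\ak d_F+v_p(n-q+1),\ \text{if this is finite},&&\text{with multiplicity }\tbinom{d-1}{q-1};\\
&c/p^{j-1},\ \text{for each } j\geq1,&&\text{with multiplicity }\tbinom{d-1}{q-1}\big(p^{jd}-p^{(j-1)d}\big).
\end{align*}
For $d=\infty$, each multiplicity is to be read as its limit.
\end{enumerate}
\end{mythm}

\begin{mypara}
For instance, if $F$ is geometric or $n=q-1$, the torsion of $H^q(G_F,\cO_C(n))$ is killed by every element of valuation $>1/(p-1)$. This bound is independent of $q$ and $F$, and $\tau_1^q(n)=1/(p-1)$ whenever $1\leq q\leq d_F$. In all other cases with $1\leq q\leq d_F$, the exact value is $1/(p-1)+\ak d_F+v_p(n-q+1)$. The prime $p=2$ is no exception. Our invariants do not distinguish $\cO_C$ from $\ak m_C$, so we say nothing about cohomology with coefficients in the residue field.
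\end{mypara}

\begin{mypara}
We recall the earlier integral results. For local fields with perfect residue field and $(q,n)=(1,0)$, the constant $1/(p-1)$ goes back to Sen \cite[Theorem 3]{Sen}. Le Borgne \cite{LB} proved its optimality and described $H^1(G_F,\cO_{\overline F})$ through the Kummer tower. For the same fields, Barthel--Schlank--Stapleton--Weinstein \cite[\S4]{BSSW} bound the torsion for all twists; for $n\neq0$ their bound has the shape $p^{M+v_p(n)}$ with $M$ depending on $F$. When $F$ contains a pre-perfectoid field, a prismatic argument of Bhatt, based on work of Bouis and recorded in \cite[10.17]{He}, bounds the kernel and cokernel of the comparison map in degree $q$ by $p^{q/(p-1)}$. The numbers $c/p^{j-1}$ are familiar from Faltings' computation for a torus over a perfectoid base (\cite{Faltings}, \cite[\S8]{BMS}).
\end{mypara}

\begin{mypara}
Let us outline the proof. The dichotomy is a short application of Ax's theorem; the substance of \ref{thm:main} lies in (2) and (3). We first treat fields having a finite \emph{orthogonal $p$-basis} $t_1,\dots,t_d$ (see \ref{defn:pbasis}). These include the complete discrete valuation fields whose residue field has a finite $p$-basis. For such fields we determine the whole cochain complex.
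\end{mypara}

\begin{mythm}[{see \ref{thm:model}}]
Assume that $F$ is complete and has an orthogonal $p$-basis. The complex of continuous cochains of $G_F$ in $C(n)$ contains an explicit orthogonal sum of complexes of total dimension $1$ or $2$ over $F$, whose inclusion is a quasi-isomorphism on the open balls of every radius. In particular, this sum computes $H^q(G_F,\ak m_C(n))$ exactly.
\end{mythm}

\begin{mypara}
Descent along the cyclotomic tower loses constants, so we use only the non-Galois tower of $p$-power roots of the $t_i$. We exhaust its \v{C}ech complex by subcomplexes of analytic functions in the sense of Amice \cite{Amice}, whose reductions are divided power algebras. The main point is to lift the divided powers to Galois equivariant functions. We do so by iterating a $\delta$-structure. This idea comes from the prismatic envelopes of Bhatt--Scholze \cite{BS} and their divided power reductions (see \cite{BL,GMW}), although no result on prismatic cohomology is used.

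A general field need not have an orthogonal $p$-basis, but an ultrapower of a field with $d_F<\infty$ has one, and we transfer the results from there. Ultrapowers were used to turn almost mathematics into exact statements by Gabber and by Jahnke--Kartas (see \cite{JK}).
\end{mypara}

\begin{mypara}
Section \ref{sec:notation} sets up normed cochain complexes, and Section \ref{sec:periods} proves the dichotomy. Sections \ref{sec:kummer}--\ref{sec:model} treat fields with an orthogonal $p$-basis. We study ultrapowers in Section \ref{sec:ultra} and complete the proof of \ref{thm:main} in Section \ref{sec:final}.
\end{mypara}

\section{Notation and Conventions}\label{sec:notation}

\begin{mypara}\label{para:basic}
Throughout, $F$ is a Henselian valuation field of height $1$ over $\bb{Q}_p$, $G=G_F$, $C=\wh{\overline F}$, and $\chi$ is the cyclotomic character. We fix a basis $\zeta=(\zeta_{p^j})_j$ of $\bb{Z}_p(1)$ and use it to identify $C(n)$ with $C$ as a normed space. For $j\geq1$ we put $\pi_j=\zeta_{p^j}-1$, so that $v_p(\pi_j)=c/p^{j-1}$. We use two classical facts about an algebraic extension $L$ of $F$.
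\begin{enumerate}
\item (Ax \cite{Ax}) For $x\in C$, we have $\inf_{a\in L}|x-a|\leq p^2\sup_{\sigma\in G_L}|\sigma x-x|$.
\item (Almost purity \cite[6.6.2, 6.6.6]{GR}) Suppose that $L$ is \emph{pre-perfectoid}, i.e., non-discrete with Frobenius surjective on $\cO_L/p$. Then every finite extension of $L$ has elements of trace $1$ and absolute value arbitrarily close to $1$. By Tate's averaging argument \cite[\S3.2]{Tate}, an open ball around $0$ in a $C$-Banach space with continuous isometric semilinear $G_L$-action has no higher continuous cohomology.
\end{enumerate}
\end{mypara}

\begin{mypara}\label{para:normed}
Norms are ultrametric, and orthogonal bases of Banach spaces are topological bases. A finite-dimensional normed $\wh F$-space has, for each $\eps>0$, an \emph{$\eps$-orthogonal} basis: one with $\|\sum a_lx_l\|\geq p^{-\eps}\max\|a_lx_l\|$. For a normed space $V$, we write $V_{<r}$ and $V_{\leq r}$ for the balls of radius $r$, and $\wt V=\bigoplus_{r>0}V_{\leq r}/V_{<r}$. The \emph{leading term} of $x\neq0$ is its class $\wt x$ in degree $\|x\|$. The graded field $\wt C$ is perfect of characteristic $p$.

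Let $X$ be a complex of normed $\wh F$-spaces whose differential $\partial$ has norm $\leq1$. For a cocycle $x$, let $\|[x]\|$ be the quotient seminorm of its class, and let
\[
\beta(x)=\inf\{\|y\| : \partial y=x\}\in[0,\infty].
\]
We define $\tau^q_i(X)$ as the supremum of the $b\geq0$ such that $\beta(x)\geq p^b\|x\|$ on some $i$-dimensional space of coboundaries of degree $q$. It is $0$ if there is no such space.

A morphism $M\to X$ of norm $\leq1$ is a \emph{strict quasi-isomorphism} (resp.\ is \emph{pure}) if $H^q(M_{<r})\to H^q(X_{<r})$ is bijective (resp.\ injective) for all $q$ and $r$. Pure morphisms preserve $\beta$. Strict quasi-isomorphisms also preserve the $\tau_i^q$. Indeed, on a finite-dimensional space of coboundaries of $X$, an $\eps$-orthogonal basis allows us to write $x=m(x)+\partial y(x)$ linearly, with $m(x)\in M$ and $\|m(x)\|,\|y(x)\|\leq p^{2\eps}\|x\|$. Then $\beta(m(x))=\beta(x)$ whenever $\beta(x)>p^{2\eps}\|x\|$. Finally, a strict quasi-isomorphism remains so after completion, because $\wh X_{<r}=\lim_sX_{<r}/X_{<s}$ with surjective transition maps.
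\end{mypara}

\begin{mypara}\label{para:cochains}
For a profinite $G$-set $S$, let $X^q_n(F,S)$ be the space of continuous equivariant maps $S^{q+1}\to C(n)$, with the supremum norm, the usual differential $\partial$ and the cup product. The complex $X_n(F)=X_n(F,G)$ computes $H^q(G,C(n))$, and we put $\tau_i^q(n)=\tau_i^q(X_n(F))$. We view $f\in C(n)$ as the $0$-cochain $\sigma\mapsto\sigma f$.

By Ax's theorem, locally constant maps are dense in $X_0^q(F,S)$. Hence the \emph{elementary cochains}
\[
(\sigma_0,\dots,\sigma_q)\longmapsto\sigma_0(a_0)\cdots\sigma_q(a_q)\otimes\sigma_0(\zeta)^{\otimes n},\qquad a_l\in\overline F,
\]
span a dense subspace of $X^q_n(F)$.

For $b\in F^\times$ with a chosen compatible system $b^\flat$ of $p$-power roots, the Kummer cocycle is $\kappa(b)(\sigma_0,\sigma_1)=\sigma_1b^\flat/\sigma_0b^\flat\in\bb{Z}_p(1)$. A \emph{symbol of size $<r$} is a finite sum of cocycles $a\,\kappa(b_1)\cup\dots\cup\kappa(b_q)\in X^q_q(F)$ with $a\in F$ and $|a|<r$.
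\end{mypara}

\begin{mylem}\label{lem:meaning}
Let $T$ be the torsion submodule of $H^q(G,\cO_C(n))$. Every $a\in\cO_F$ with $v_p(a)>\tau_1^q(n)$ kills $T$. If $F$ is non-discrete, $\tau_i^q(n)$ is the supremum of the $v_p(a)$ such that $(\cO_F/a)^{\oplus i}$ is a subquotient of $T$.
\end{mylem}
\begin{proof}
The module $T$ is the quotient of the coboundaries of norm $\leq1$ by a submodule lying between $\{\beta<1\}$ and $\{\beta\leq1\}$. This gives the first claim. Let $F$ be non-discrete. If $\beta\geq p^b\|\cdot\|$ on an $i$-dimensional space of coboundaries, take an $\eps$-orthogonal basis with norms in $[p^{-\eps},1]$. All relations among its classes in $T$ have coefficients of valuation $\geq b-2\eps$. Conversely, if $x_1,\dots,x_i$ lift a basis of a nonzero subquotient $(\cO_F/a)^{\oplus i}$, then $\beta(\sum a_lx_l)\geq|a|^{-1}\max|a_l|$.
\end{proof}

\begin{mypara}\label{para:kahler}
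The \emph{K\"ahler seminorm} of $\omega\in\Omega^q_{F/\bb{Q}_p}$ (cf.\ \cite{Temkin}) is the infimum of the $r$ such that $\omega$ is a sum of forms $a\,\df\log b_1\wedge\dots\wedge\df\log b_q$ with $|a|<r$. Its unit ball is commensurable with the image of $\Omega^q_{\cO_F/\bb{Z}_p}$. The torsion of the latter module is bounded or divisible (cf.\ \cite[5.12]{He}), so the separated completion is $\wh\Omega^q_F$.

Up to sign, the isomorphism $\kappa:\wh\Omega^q_F\to H^q(G,C(q))$ of \ref{thm:he} sends such a form to the class of the corresponding symbol. In the arithmetic case, the second isomorphism is $\omega\mapsto\log\chi\cup\kappa(\omega)$. See \cite[8.3, 8.6, 9.6, 9.18]{He}.
\end{mypara}

\section{Cyclotomic Periods and the Dichotomy}\label{sec:periods}
In this section we define $\ak d_F$ and a Galois-theoretic counterpart $\ak e_F$, and we show that non-arithmetic fields are geometric (see \ref{prop:dichotomy}).

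\begin{mypara}\label{para:dlog}
We abbreviate $\Omega_L=\Omega^1_{\cO_L/\bb{Z}_p}$. For $F\subseteq L\subseteq\overline F$, the map $\cO_{\overline F}\otimes\Omega_L\to\Omega_{\overline F}$ is injective, and the torsion of $\Omega_{\overline F}$ is $(\overline F/\pi_1^{-1}\cO_{\overline F})(1)$ \cite[4.10, 5.7]{He}. So, of any two torsion elements of $\Omega_L$, one is a multiple of the other.

Consider the $\overline F$-space $\scr E=\lim_{\times p}\Omega_{\overline F}$. The kernel of $\scr E\to\Omega^1_{\overline F/\bb{Q}_p}$ is $C(1)$, on which the projection $\scr E\to\Omega_{\overline F}$ is reduction modulo $\pi_1^{-1}\cO_C(1)$. For $0\neq b\in\cO_F$ and $b^\flat=(b_j)_j$, put $\df\log b^\flat=b^{-1}((b/b_j)\,\df b_j)_j\in\scr E$. This is additive in $b^\flat$, so it extends to $b\in F^\times$, and
\[
(\sigma_1-\sigma_0)\,\df\log b^\flat=\kappa(b)(\sigma_0,\sigma_1).
\]
Its projection $\df\log b\in\Omega_{\overline F}$ depends only on $b$, and $b\,\df\log b=\df b$ for $b\in\cO_F$.
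\end{mypara}

\begin{mydefn}\label{defn:d}
Let $\omega_F=\sum_{b\in F^\times}\cO_F\,\df\log b\subseteq\Omega_{\overline F}$. We put
\[
\ak d_F=\sup_{\omega\in\omega_F[p^\infty]}v_p\big(\mathrm{Ann}_{\cO_{\overline F}}(\omega)\big),\qquad
\ak e_F=\sup_{0\neq e\in C(1)}\log_p\frac{\|e\|}{\|\partial e\|}.
\]
\end{mydefn}

\begin{mypara}\label{para:e}
For $0\neq a\in\ak m_F$, the group $F^\times$ is generated by the $b$ with $|a|\leq|b|\leq1$. Hence $\ak m_F\omega_F\subseteq\Omega_F\subseteq\omega_F$. So $\ak d_F$ is finite exactly when $F$ is arithmetic, and for non-discrete $F$ it is the valuation of the annihilator of $\Omega_F[p^\infty]$.

If $F$ is arithmetic, then $C(1)^G=0$ and $H^1(G,\cO_C(1))$ has bounded torsion \cite[5.13, 9.18]{He}, so $\ak e_F<\infty$. Otherwise the Tate module of $\Omega_F$ provides a nonzero element of $C(1)^G$ \cite[5.14]{He}, so $\ak e_F=\infty$. We will see in \ref{prop:d=e} that $\ak e_F=\ak d_F+c$.
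\end{mypara}

\begin{mylem}\label{lem:log}
Let $e\in C(1)$ satisfy $\|\partial e\|<p^{-c}\|e\|$. Then $\ell_e(\sigma_0,\sigma_1)=\log(\sigma_1e/\sigma_0e)$ is a cocycle of norm $\|\partial e\|/\|e\|$, cohomologous to $\log\chi$ in $X_0(F)$.
\end{mylem}
\begin{proof}
Only the last claim needs a proof. Write $e=e'\otimes\zeta$ and choose $a\in\overline F$ with $|e'/a-1|<1$. On $G_{F(a)}$ we have $\ell_e-\log\chi=\partial\log(e'/a)$. Restriction to an open subgroup is injective on $H^1(G,C)$.
\end{proof}

\begin{myprop}\label{prop:dichotomy}
If $F$ is not arithmetic, then it is geometric.
\end{myprop}
\begin{proof}
Both properties are insensitive to finite extensions \cite[5.17]{He}. So we may assume that $F(\zeta_{p^\infty})/F$ is a $\bb{Z}_p$-extension, the case where it is trivial being clear. Let $\psi:G\to\bb{Z}_p$ be a surjective multiple of $\log\chi$, and let $\psi(\gamma)=1$. By \ref{para:e} and \ref{lem:log}, there is $z\in C$ with $\sigma z-z=\psi(\sigma)$ for all $\sigma$.

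Let $L$ be the layer of degree $p^m$. Ax's theorem gives $a\in L$ with $|z-a|\leq p^{3-m}$. The element
\[
x=p^{-m}(\gamma-1)(z-a)=p^{-m}(1-\gamma a+a)
\]
lies in $L$, has trace $1$, and satisfies $|x|\leq p^3$. The field $F$ is non-discrete \cite[5.10]{He}, so $|\mathrm{Tr}_{L/F}(x)|\leq|\scr D_{L/F}|\,|x|$ by \cite[4.5]{He}. Thus the different of $L/F$ has valuation $\leq3$ for all $m$.
\end{proof}

\section{Orthogonal $p$-Bases and Kummer Towers}\label{sec:kummer}
We introduce the fields for which an exact computation is possible. For them we construct a generator of the kernel of Fontaine's map whose Galois conjugates vary in a controlled way (see \ref{prop:E}).

\begin{mydefn}\label{defn:pbasis}
Let $t=(t_1,\dots,t_d)\in(F^\times)^d$ with $d<\infty$, and let $\alpha$ run over $\{0,\dots,p-1\}^d$. We call $t$ \emph{$p$-independent} if $|\sum b_\alpha^pt^\alpha|=\max|b_\alpha^pt^\alpha|$ for all $b_\alpha\in F$. We call it an \emph{orthogonal $p$-basis} if, in addition, for each $b\in F$ there are $b_\alpha\in F$ with
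\begin{equation}\label{eq:span}
\Big|b-\sum b_\alpha^pt^\alpha\Big|\leq|pb|.
\end{equation}
\end{mydefn}

In that case the $\wt t^{\,\alpha}$ form a basis of $\wt F$ over $\wt F^p$. In a discrete valuation field, a uniformizer together with lifts of a finite $p$-basis of the residue field is an example.

\begin{mypara}\label{para:tower}
Until the end of Section \ref{sec:model}, \emph{$F$ is complete and $t$ is an orthogonal $p$-basis}. Let $P$ be the set of $d$-tuples of compatible systems of $p$-power roots of $t_1,\dots,t_d$. A base point identifies $P$ with $\bb{Z}_p^d$: the point $x$ corresponds to $t_i^\flat(x)=\zeta^{x_i}t_i^\flat(0)$ in the tilt $C^\flat$. The group $G$ acts on $P$ by affine maps.

Let $A=(\bb{Z}[1/p]\cap[0,1))^d$. The \emph{level} $j(a)$ of $a\in A$, or of one of its coordinates, is the exponent of $p$ in its denominator. The base point defines elements $t^a\in\overline F$. Let $F_j$ be generated by those of level $\leq j$, and let $F_\infty=\bigcup F_j$.
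\end{mypara}

\begin{mylem}\label{lem:tower}
\begin{enumerate}
\item The $t^a$, $a\in A$, form an orthogonal $F$-basis of $\wh F_\infty$, we have $\wt F_j=\wt F^{1/p^j}$, and $G$ acts transitively on $P$.
\item The field $F_\infty$ is pre-perfectoid.
\item For $j\geq1$, the elements $\wt\pi_j^{\,p-1}$ and $\wt\pi_1/\wt\pi_j$ lie in $\wt F_{j-1}$.
\end{enumerate}
\end{mylem}
\begin{proof}
(1) By induction, the $\wt t^{\,a}$ of level $\leq j$ form a basis of $\wt F^{1/p^j}$ over $\wt F$. So the $t^a$ are orthogonal and $[F_j:F]=p^{jd}$.

(2) The value group is $p$-divisible by (1). If $b\in F$ and $|bt^a|\leq1$, then \eqref{eq:span} shows that $bt^a\equiv(\sum b_\alpha t^{(\alpha+a)/p})^p$ modulo $p$.

(3) We have $\wt\pi_1=\wt\pi_j^{\,p^{j-1}}$ and $\wt\pi_1^{\,p-1}=-\wt p$, and $p-1$ divides $p^{j-1}-1$.
\end{proof}

\begin{mypara}\label{para:ainf}
Let $\bb{A}=W(\cO_{C^\flat})$, with Frobenius $\phi$ and Fontaine's map $\vartheta:\bb{A}\to\cO_C$, $[b]\mapsto b^\sharp$. Put $\mu=[\zeta]-1$, $\mu_1=\phi^{-1}(\mu)$ and $\xi=\mu/\mu_1$. Then $\xi$ generates $\ker\vartheta$, we have $\xi\equiv p$ modulo $\mu_1$, and $\bb{A}$ is complete for the ideal $\bb{I}=(p,\xi)=(p,[p^\flat])$ (see \cite[\S3]{BMS}). Each ideal $\mu^l\bb{A}$ is closed, since $\mu$ is a unit in the topological ring $W(C^\flat)$, in which $\bb{A}$ is closed.

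For $Q=\bb{Z}_p^N$, let $J$ be the augmentation ideal of the group ring $\bb{Z}[Q]$, acting on functions on $Q$ by translation. Let $\Lambda(Q)$ be the $\bb{A}$-module of maps $f:Q\to\bb{A}$ such that $J^lf$ takes values in $\mu^l\bb{A}$ for all $l$. It is closed under pointwise limits and contains the characters $x\mapsto[\zeta]^{\langle\nu,x\rangle}$, $\nu\in\bb{Z}^N$.
\end{mypara}

\begin{myprop}\label{prop:E}
There is $g\in\Lambda(P)$ such that $E=p-[p^\flat]g$ is $G$-equivariant with values in $\ker\vartheta$. The values of $U=E/\xi$ are congruent to $1$ modulo the maximal ideal of $\bb{A}$.
\end{myprop}
\begin{proof}
For $N\geq0$, let $S_N$ be the additive group generated by the functions
\begin{equation}\label{eq:term}
x\longmapsto p^{N-j}\big[b^{p^j}t^\flat(x)^\nu\big],
\end{equation}
where $0\leq j\leq N$, $\nu\in\bb{N}^d$, $b\in C^\flat$, $b^\sharp\in F^\times$ and $|(b^\sharp)^{p^j}t^\nu|\leq|p|$. Let $f\in S_N$. Then $f\in[p^\flat]\Lambda(P)$, and $\vartheta f$ is a constant in $F$. Moreover, $\sigma f(\sigma^{-1}x)\equiv f(x)$ modulo $[p^\flat]\bb{I}^{N+1}$, because $[\sigma b/b]\in1+\bb{I}$ and $(1+\bb{I})^{p^j}\subseteq1+\bb{I}^{j+1}$.

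We claim that $f$ is congruent modulo $[p^\flat]\bb{I}^{N+1}$ to an element of $S_{N+1}$. We may take $f$ as in \eqref{eq:term}. Apply \eqref{eq:span} to $b^\sharp$, and put $h=\sum[(b^\flat_\alpha)^pt^\flat(x)^\alpha]$. Then $h/[b]$ takes values in $1+\bb{I}$, so $f$ is congruent to $p^{N-j}h^{p^j}[t^\flat(x)^\nu]$. Expand $h^{p^j}$. If $p^l$ is the greatest common divisor of the exponents in a term, its multinomial coefficient is divisible by $p^{j-l}$. So the term contributes an integer multiple of some $p^{N-l}[b'^{\,p^{l+1}}t^\flat(x)^{\nu'}]\in S_{N+1}$. This proves the claim.

We now construct $f_N\in S_N$ with $\vartheta f_N=p$, starting from $f_0=[p^\flat]$. Given $f_N$, take $f'\in S_{N+1}$ as in the claim. Then $\vartheta f'-p=p^{N+1}a$ with $a\in p\cO_F$, and we put $f_{N+1}=f'-p^{N+1}[a^\flat]$. We have $f_{N+1}\equiv f_N$ modulo $[p^\flat]\bb{I}^{N+1}$. Hence $g=\lim f_N/[p^\flat]$ exists and has the required properties. Finally, $E$ and $\xi$ both map to $p$ in the Witt vectors of the residue field of $C^\flat$, so $U$ maps to $1$.
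\end{proof}

We write $\kappa_i=\kappa(t_i)\in X^1_1(F,P)$. Thus $\kappa_i(x_0,x_1)=x_{1,i}-x_{0,i}$.

\begin{mycor}\label{cor:e}
There are $e\in X^0_1(F,P)$ and $\lambda_1,\dots,\lambda_d\in p\cO_F$ such that $|\pi_1e(0)-1|<1$ and $\partial e=\sum\lambda_i\kappa_i$.
\end{mycor}
\begin{proof}
The map $\ker\vartheta\to C(1)$, $y\mapsto\vartheta(y/\xi)\pi_1^{-1}\otimes\zeta$, is equivariant and sends $\mu$ to $\zeta$. Let $e$ be its composite with $E$. Since $g\in\Lambda(P)$, we have $J^2e=0$, and $Je$ takes values in $p\cO_C(1)$. So $e(x)=e(0)+\sum\lambda_ix_i$ with $\lambda_i\in p\cO_C$. As $\partial e$ and the $\kappa_i$ are equivariant, $\lambda_i\in C^G=F$.
\end{proof}

\section{Analytic Cochains and Divided Powers}\label{sec:analytic}
We describe the equivariant cochains on $P$ with a given radius of analyticity (see \ref{prop:lift} and \ref{cor:basis}). We fix $k\geq1$ and put $\pi=\pi_{k+1}$.

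\begin{mypara}\label{para:amice}
For $Q=\bb{Z}_p^N$, let $\scr C_k(Q)$ be the $C$-Banach space of functions on $Q$ with orthonormal basis $\pi^{|\nu|}\binom x\nu$, $\nu\in\bb{N}^N$. By Mahler's theorem its norm is
\[
\|f\|_k=\sup_{l\geq0}|\pi|^{-l}\|J^lf\|,
\]
where $\|\cdot\|$ is the supremum norm. Hence pullback along affine maps has norm $\leq1$. The spaces $\scr C_k(Q)$ increase with $k$, their union contains the locally constant functions, and $\|f\|_k$ decreases to $\|f\|$ as $k\to\infty$.

The product $\binom xa\binom xb$ is $\binom{a+b}a\binom x{a+b}$ plus an integral combination of lower binomials. So $\scr C_k(Q)$ is a Banach algebra. For $\varpi\in C$ with $|\pi|\leq|\varpi|<1$, we get
\[
\scr C_k(Q)_{\leq1}/\varpi=(\cO_C/\varpi)\otimes\bb{F}_p\langle Z_1,\dots,Z_N\rangle,
\]
a divided power polynomial algebra in which $Z^{[\nu]}$ is the class of $\pi^{|\nu|}\binom x\nu$. If $T_i$ is the $i$-th difference operator, then $T_i/\pi$ reduces to $\partial/\partial Z_i$.
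\end{mypara}

\begin{mylem}\label{lem:degree0}
Evaluation at $0$ is an isometry $\scr C_k(P)^G\to F_k$.
\end{mylem}
\begin{proof}
Continuous equivariant functions on $P$ correspond to elements of $\wh F_\infty$. For $a=\alpha/p^j$ of level $1\leq j\leq k$, the element $t^a$ corresponds to
\begin{equation}\label{eq:ta}
t^a\zeta_{p^j}^{\langle\alpha,x\rangle}=t^a\sum_{l\geq0}\pi_j^l\binom{\langle\alpha,x\rangle}l .
\end{equation}
The $l$-th term has norm at most $|t^a||\pi_j/\pi|^l$, and $|\pi_j/\pi|\leq|\pi|$. So $F_k$ embeds isometrically in $\scr C_k(P)^G$.

It remains to exclude a nonzero $f=\sum b_at^a$ involving only levels $>k$. Let $l>0$ be a multiple of $p-1$. We have $T_i^lf(0)=\sum b_at^a(\zeta^{a_i}-1)^l$, where $\zeta^{\alpha/p^j}$ means $\zeta_{p^j}^\alpha$. Let $r=\max|b_at^a\pi_{j(a)}^l|$. Choose $i$ such that $j(a_i)=j(a)$ for some $a$ attaining this maximum. The leading terms of the summands of absolute value $r$ add up to
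\[
\sum_j\wt\pi_j^{\,l}\sum_{a\in A_j}\wt b_a\wt t^{\,a},
\]
where $A_j$ is a set of indices of level $j$, and some $A_j$ is nonempty. The $\wt F$-span of the $\wt t^{\,a}$ of level exactly $j$ is a module over $\wt F_{j-1}$, which contains $\wt\pi_j^{\,l}$. These spans are independent, so the sum is nonzero. Hence $|T_i^lf(0)|=r\geq|\pi|^l|f|$. This holds for infinitely many $l$, so $f\notin\scr C_k(P)$.
\end{proof}

\begin{mypara}
The algebra attached to $P^{q+1}$ in \ref{para:amice} is $D^q=\bb{F}_p\langle Z_{l,i}\rangle$, with $0\leq l\leq q$ and $1\leq i\leq d$. Let $N^q$ be the divided power subalgebra on the differences $Z_{l,i}-Z_{0,i}$. Then $D^q=D^0\otimes N^q$, and $N^\bullet$ is a subcomplex of $D^\bullet$ stable under cup products.
\end{mypara}

\begin{mylem}\label{lem:N}
The ring $H^*(N^\bullet)$ is the exterior algebra on the classes of $z_i=Z_{1,i}-Z_{0,i}$.
\end{mylem}
\begin{proof}
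This is the usual \v{C}ech--de Rham argument. The complex $D^\bullet$ resolves $\bb{F}_p$. The Koszul complex of the $d$ derivations $\sum_l\partial/\partial Z_{l,i}$ on $D^q=D^0\otimes N^q$ resolves $N^q$. Hence $\dim H^q(N^\bullet)=\binom dq$. The exterior relations follow from $\partial(z_i^{[2]})=-z_i\cup z_i$ and $\partial(z_iz_j)=-z_i\cup z_j-z_j\cup z_i$. For $i_1<\dots<i_q$, consider the functional $f\mapsto(\det(\partial/\partial Z_{l,i_m})_{1\leq l,m\leq q}f)(0)$. These functionals kill $\partial N^{q-1}$ and are dual to the products $z_{i_1}\cup\dots\cup z_{i_q}$. So the latter give a basis.
\end{proof}

\begin{myprop}\label{prop:lift}
There is $\varpi$ with $|\pi|\leq|\varpi|<1$ such that every element of every $N^q$ is the reduction modulo $\varpi$ of an element of $\scr C_k(P^{q+1})^G_{\leq1}$.
\end{myprop}
\begin{proof}
By taking pullbacks and products, it suffices to lift a basis of $\bb{F}_p\langle z_i\rangle\subseteq N^1$ for each $i$. We work in the ring of all maps $Q=P^2\to\bb{A}$. It has no $p$-torsion and no $\mu$-torsion, and it is a $\delta$-ring for $\delta(f)=(\phi(f)-f^p)/p$. We view $E$ and $U$ as functions of $x_0$, and put
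\[
w=\frac{[\zeta]^{x_{1,i}-x_{0,i}}-1}{\xi},\qquad y_0=\frac wU=\frac{[t_i^\flat(x_1)/t_i^\flat(x_0)]-1}{E},\qquad y_j=\delta^j(y_0).
\]
The $y_j$ are equivariant and vanish at the origin. Choose $b\in\ak m_{C^\flat}$ such that $\ak a=(p,[b])$ contains $\mu_1$, $[p^\flat]$ and $U(0)-1$. It also contains $\xi$.

Let $B$ be the $\delta$-algebra over $\bb{A}$ generated by $\Lambda(Q)$, by $w$, and by the translates of $U^{\pm1}$. For a translation $\gamma$, put $\nabla=(\gamma-1)/\mu_1$. By the definitions and \ref{prop:E},
\begin{equation}\label{eq:gens}
\nabla\Lambda(Q)\subseteq\xi\Lambda(Q),\qquad\nabla w\in\Lambda(Q),\qquad\nabla U\in[p^\flat]\Lambda(Q),\qquad\nabla(U^{-1})\in[p^\flat]B,
\end{equation}
and likewise for the translates of $U^{\pm1}$. In particular $B$ is stable under translations. For $h\in B$ we have
\[
\delta(\mu_1h)=\mu_1\xi\,\delta(h)+\delta(\mu_1)h^p,\qquad\delta(\mu_1)\equiv\mu_1\bmod\mu_1^2.
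\]
So $\mu_1B$ is a $\delta$-ideal. A translation fixes the generators of the $\delta$-algebra $B/\mu_1B$, hence acts trivially on it. Thus $\nabla B\subseteq B$, and $\nabla$ induces a derivation of $B/\ak aB$. Expanding $\delta(f+\mu_1\nabla f)$ gives
\begin{equation}\label{eq:nabla}
\nabla(\delta f)\equiv(\nabla f)^p-f^{p-1}\nabla f\mod\ak aB.
\end{equation}

Let $\nabla^\nu$ denote the monomials in the $2d$ operators attached to the coordinate translations. The $f\in B$ with $\nabla^\nu f\in\ak aB$ for all large $|\nu|$ form a subalgebra. It contains the generators by \eqref{eq:gens} and is stable under $\delta$ by \eqref{eq:nabla}, so it equals $B$. By $\bb{A}$-linearity, $\nabla^\nu f$ tends to $0$ in the $\ak a$-adic topology for every $f\in B$. The map $\vartheta_k=\vartheta\phi^{-k}$ is equivariant and sends $\mu_1$ to $\pi$. Hence $\vartheta_k(f)$ is continuous, as $J^l\vartheta_k(f)$ is divisible by $\pi^l$, and its Mahler expansion shows that it lies in $\scr C_k(Q)_{\leq1}$.

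Let $\varpi$ generate $\vartheta_k(\ak a)$, and write $\bar f$ for the reduction of $\vartheta_k(f)$ modulo $\varpi$. The coordinate operators $\nabla$ become the partial derivatives, and a divided power polynomial is determined by its derivatives and its constant term. So $\bar U=1$ by \eqref{eq:gens}. The derivatives of $\bar w$ in $Z_{1,i}$ and $Z_{0,i}$ are $1$ and $-1$, and the others vanish. Thus $\bar y_0=z_i$. By induction and \eqref{eq:nabla}, $\bar y_{j+1}$ is the element of $\bb{F}_p\langle z_i\rangle$ without constant term whose derivative is
\[
(\bar y_j')^p-\bar y_j^{\,p-1}\bar y_j'.
\]
The first term is constant. Degrees of divided power polynomials add when there is no carry in base $p$. So if $\bar y_j$ has degree $p^j$, the second term has degree $p^{j+1}-1$, and $\bar y_{j+1}$ has degree $p^{j+1}$. For the same reason, $\prod\bar y_j^{\,m_j}$ has degree $\sum m_jp^j$ when $0\leq m_j<p$. These products form a basis of $\bb{F}_p\langle z_i\rangle$, and they lift to $\vartheta_k(\prod y_j^{m_j})$.
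\end{proof}

Let $e$ and $\lambda=(\lambda_i)$ be any data as in \ref{cor:e}. Then $\|e/e(0)-1\|_k\leq|p\pi_1/\pi|<|p|$, so $e$ is invertible in $\scr C_k(P)$. We put $X_{n,k}^q=\scr C_k(P^{q+1})(n)^G$, with the norm $\|\cdot\|_k$.

\begin{mycor}\label{cor:basis}
Let $(f_\iota)$ lift a basis of $N^q$ as in {\rm\ref{prop:lift}}. The cochains $t^ae^n\cup f_\iota$ with $j(a)\leq k$ form an orthogonal $F$-basis of $X^q_{n,k}$. In particular, $\wt X^\bullet_{n,k}=\wt\pi_1^{-n}\wt F_k\otimes N^\bullet$ inside $\wt C\otimes D^\bullet$.
\end{mycor}
\begin{proof}
Since $D^q=D^0\otimes N^q$, the $f_\iota$ form an orthonormal basis of $\scr C_k(P^{q+1})$ over $\scr C_k(P)$. A function is equivariant exactly when its coefficients are. We conclude by \ref{lem:degree0} and multiplication by $e^n$.
\end{proof}

\section{An Orthogonal Model for Galois Cohomology}\label{sec:model}
We keep the notation of Sections \ref{sec:kummer} and \ref{sec:analytic}, and write down a subcomplex of $X_n(F)$ which carries all its metric information (see \ref{thm:model}).

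\begin{mylem}\label{lem:cech}
The orbit map of the base point induces an isometric embedding $X_n(F,P)\to X_n(F)$, which is a strict quasi-isomorphism.
\end{mylem}
\begin{proof}
The orbit map is surjective. Consider the double complex of continuous equivariant maps $G^{a+1}\times P^{b+1}\to C(n)$ of norm $<r$. In the direction of $P$ it resolves $X_n^a(F)_{<r}$, by inserting the point $\sigma_0(0)$. In the direction of $G$ it computes, by Shapiro's lemma, the cohomology of $G_{F_\infty}$ in an open ball of the space of continuous maps $P^b\to C(n)$. So it resolves $X^b_n(F,P)_{<r}$, by \ref{lem:tower}.(2) and almost purity.
\end{proof}

\begin{mypara}\label{para:model}
For $0\neq a\in A$, let $i(a)$ be the least $i$ with $j(a_i)=j(a)$. Put $|\lambda|=\max|\lambda_i|$. If $\lambda\neq0$, choose $i(0)$ with $|\lambda_{i(0)}|=|\lambda|$. For $I\subseteq\{1,\dots,d\}$, let $\kappa_I$ be the cup product of the $\kappa_i$, $i\in I$, in increasing order.

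Fix $n$, and write $m=n-|I|$. For each pair $(a,I)$ with $i(a)\notin I$, we put
\[
u_{a,I}=t^ae^m\cup\kappa_I,\qquad
v_{a,I}=\begin{cases}\ell_e\cup\kappa_I&\text{if }a=0\text{ and }m=0,\\ \partial u_{a,I}&\text{otherwise.}\end{cases}
\]
In the first case $u_{0,I}$ and $v_{0,I}$ are both cocycles. If $\lambda=0$, we take instead, for $a=0$, the cocycles $u_{0,I}$ for all $I$, and no $v_{0,I}$. Let $M_n\subseteq X_n(F)$ be the closed $F$-span of all these cochains. It is a subcomplex.
\end{mypara}

\begin{mythm}\label{thm:model}
The cochains $u_{a,I}$ and $v_{a,I}$ form an orthogonal basis of $M_n$, and $M_n\to X_n(F)$ is a strict quasi-isomorphism. We have $\|u_{a,I}\|=|t^a\pi_1^{-m}|$ and
\[
\frac{\|v_{a,I}\|}{\|u_{a,I}\|}=\begin{cases}|\pi_{j(a)}|&\text{if }a\neq0,\\ |m\pi_1||\lambda|&\text{if }a=0,\ m\neq0,\\ |\pi_1||\lambda|&\text{if }a=0,\ m=0.\end{cases}
\]
\end{mythm}
\begin{proof}
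Fix $k\geq1$ and put $\pi=\pi_{k+1}$. Let $M_{n,k}\subseteq X_{n,k}$ be spanned by the $2^dp^{kd}$ listed cochains with $j(a)\leq k$. We first work with the norm $\|\cdot\|_k$.

\emph{Step 1: an acyclic complement.} By \ref{lem:N}, $N^\bullet$ has a basis consisting of the $2^d$ products $z_I$ and of pairs $\bar f_\iota$, $\partial\bar f_\iota$. Lift the $z_I$ and the $\bar f_\iota$ by \ref{prop:lift}, and lift $\partial\bar f_\iota$ by $\partial f_\iota$. This gives an orthogonal basis of $X_{n,k}$ by \ref{cor:basis}. By \eqref{eq:ta} we have $\|\partial(t^ae^n)\|_k\leq|\pi|\,\|t^ae^n\|_k$. So replacing each $t^ae^n\cup\partial f_\iota$ by $\partial(t^ae^n\cup f_\iota)$ is a uniformly small perturbation, and we still have an orthogonal basis.

Let $Y$ be the closed span of the $t^ae^n\cup f_\iota$ and their differentials. It is a subcomplex of codimension $2^dp^{kd}$, all of whose balls are acyclic. Put $\eta_i=(\wt\pi_1/\wt\pi)z_i$. This is the leading term of $e^{-1}\cup\kappa_i$, and $\wt\pi_1/\wt\pi\in\wt F_k$ by \ref{lem:tower}.(3). Therefore
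\begin{equation}\label{eq:grH}
\wt X_{n,k}/\wt Y=H^*(\wt X_{n,k})=\wt\pi_1^{-n}\wt F_k\otimes\textstyle\bigwedge(\eta_1,\dots,\eta_d).
\end{equation}

\emph{Step 2: leading terms.} We show that the leading terms of the listed cochains give an $\wt F$-basis of \eqref{eq:grH}. We omit the common factor $\wt\pi_1^{-n}$. Then $u_{a,I}$ gives $\wt t^{\,a}\eta_I$.

Put $\rho=e^{-1}\cup\partial e$. Then $\|\rho\|_k=|\lambda||\pi_1/\pi|<|p|\leq p^{-c}$, and
\[
\partial(e^m)=e^m\cup((1+\rho)^m-1),\qquad\ell_e=\log(1+\rho),
\]
with pointwise powers. If $\lambda\neq0$, it follows that $v_{0,I}$ gives $\wt m\,\wt\rho\wedge\eta_I$ for $m\neq0$, and $\wt\rho\wedge\eta_I$ for $m=0$. Here $\wt\rho=\sum_{|\lambda_i|=|\lambda|}\wt\lambda_i\eta_i$ involves $\eta_{i(0)}$. So the cochains with $a=0$ give a basis of $\wt F\otimes\bigwedge(\eta_i)$. This is also true if $\lambda=0$.

Let $a=\alpha/p^j$ have level $j\geq1$. By \eqref{eq:ta}, and since $\|\rho\|_k<|\pi_j/\pi|$, the cochain $v_{a,I}$ gives
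\[
(\wt\pi_j/\wt\pi_1)\,\wt t^{\,a}\Big(\sum_i\alpha_i\eta_i\Big)\wedge\eta_I.
\]
Fix $j$ and the nonzero class of $\alpha$ in $\bb{F}_p^d$. This fixes $i(a)$ and $\sum\alpha_i\eta_i$, and the latter involves $\eta_{i(a)}$. The corresponding $\wt t^{\,a}$ form an $\wt F$-basis of an $\wt F_{j-1}$-line $L$. So do the $(\wt\pi_j/\wt\pi_1)\wt t^{\,a}$, by \ref{lem:tower}.(3). Hence these $u_{a,I}$ and $v_{a,I}$ give a basis of $L\otimes\bigwedge(\eta_i)$. As $\wt F_k$ is the direct sum of $\wt F$ and of the lines $L$, the claim follows.

\emph{Step 3: passage to the limit.} By Step 2, the listed cochains are orthogonal to each other and to $Y$. Counting dimensions, $X_{n,k}$ is the orthogonal sum of the complexes $M_{n,k}$ and $Y$. So $M_{n,k}\to X_{n,k}$ is a strict quasi-isomorphism. Step 2 also gives the norms $\|\cdot\|_k$ of the listed cochains: in degree $q$, they are the stated norms times $|\pi|^{-q}$.

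Now let $k\to\infty$. The norms $\|\cdot\|_k$ decrease to the supremum norm. This gives the orthogonality and the stated norms, and shows that $\bigcup M_{n,k}\to\bigcup X_{n,k}$ is a strict quasi-isomorphism for the supremum norm. The target contains $e^n\cup f$ for every locally constant $f\in X_0(F,P)$, so it is dense in $X_n(F,P)$. We conclude by completing and applying \ref{lem:cech}.
\end{proof}

\begin{mycor}\label{cor:model}
We have $\ak e_F=c-\log_p|\lambda|\geq c+1$. The dimension of $H^1(G,C(1))$ is $d-1$ if $\ak e_F<\infty$, and $d$ otherwise. The numbers $\tau^q_i(n)$ are given by the list in {\rm\ref{thm:main}.(3)}, with $\ak e_F$ in place of $c+\ak d_F$ and with $d$ the length of $t$.
\end{mycor}
\begin{proof}
For an orthogonal sum as in \ref{thm:model}, the min-max principle shows that $\tau_i^q$ is the $i$-th largest of the numbers $\log_p(\|u_{a,I}\|/\|\partial u_{a,I}\|)$, where $|I|=q-1$ and $\partial u_{a,I}\neq0$. There are $p^{jd}-p^{(j-1)d}$ indices $a$ of level $j\geq 1$, and $\binom{d-1}{q-1}$ sets $I$ avoiding $i(a)$. The dimension of $H^1$ is read off from $M_1$. If $\lambda\neq0$, then $H^0(M_1)=0$, so $\ak e_F=\tau_1^1(1)$. If $\lambda=0$, then $\partial e=0$.
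\end{proof}

\section{Ultrapowers of Valuation Fields}\label{sec:ultra}
From now on $F$ is arbitrary again. If $\wh\Omega^1_F$ is finite-dimensional, we show that an ultrapower of $F$ has an orthogonal $p$-basis (see \ref{prop:ultra-basis}), and we compare its cochains with those of $F$ (see \ref{prop:pure}).

\begin{mypara}\label{para:ultra}
We fix a non-principal ultrafilter on $\bb{N}$; limits and ``almost all'' refer to it. For a normed space $V$, let $V^*$ be the space of bounded sequences $(x^{(j)})$ modulo those with $\lim\|x^{(j)}\|=0$. Then $F^*$ is a complete valuation field whose value group is discrete or equal to $\bb{R}_{>0}$, and $C^*$ is algebraically closed. We take the algebraic closure of $F^*$ inside $C^*$.

A tuple $t=(t^{(j)})$ of nonzero elements of $F^*$ is $p$-independent if and only if, for each $\eps>0$ and almost all $j$,
\begin{equation}\label{eq:approx}
\Big|\sum b_\alpha^p(t^{(j)})^\alpha\Big|\geq p^{-\eps}\max\big|b_\alpha^p(t^{(j)})^\alpha\big|\qquad\text{for all }b_\alpha\in F.
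\end{equation}
Indeed, counterexamples to \eqref{eq:approx}, rescaled so that $|p|\leq\max|b_\alpha|\leq1$, give a counterexample in $F^*$.
\end{mypara}

\begin{mylem}\label{lem:ultra}
There is an isometric embedding $X_n(F^*)\to X_n(F)^*$, compatible with differentials and cup products, whose composite with the restriction $X_n(F)\to X_n(F^*)$ is the diagonal. It sends a Kummer cocycle $\kappa(b)$ to a sequence of Kummer cocycles $\kappa(b^{(j)})$. Moreover, $\ak e_{F^*}=\ak e_F$.
\end{mylem}
\begin{proof}
The group $G^{\bb{N}}$ acts on $C^*$, with fixed field $F^*$ by Ax's theorem. So its image in $G_{F^*}$ is dense. Hence $X_n^q(F^*)$ and $X_n^q(F)^*$ both embed isometrically in the space of bounded maps $(G^{\bb{N}})^{q+1}\to C^*(n)$. The elementary cochains of the first space lie in the second, which is complete. This gives the embedding and its compatibilities. Systems of roots of the $b^{(j)}$ define one of $b$, and any other system differs from it by an element of $\bb{Z}_p(1)$. The last claim follows from the isometric embeddings $X_1(F)\to X_1(F^*)\to X_1(F)^*$.
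\end{proof}

\begin{mylem}\label{lem:saturated}
Let $K=F^*$ and let $t$ be a $p$-independent $d$-tuple in $K$. If $[\wt K:\wt K^p]=p^d$, then $t$ is an orthogonal $p$-basis.
\end{mylem}
\begin{proof}
Let $b\in K$. By a diagonal argument, the infimum of $|b-\sum b_\alpha^pt^\alpha|$ over the $b_\alpha\in K$ with $|b_\alpha^pt^\alpha|\leq|b|$ is attained. Suppose that it exceeds $|pb|$. The difference has the same leading term as some $\sum b_\alpha'^{\,p}t^\alpha$. Replacing $b_\alpha$ by $b_\alpha+b'_\alpha$ makes it smaller, since the cross terms have absolute value $\leq|pb|$. This is a contradiction.
\end{proof}

\begin{myprop}\label{prop:ultra-basis}
If $\dim\wh\Omega^1_F<\infty$, then $F^*$ has an orthogonal $p$-basis.
\end{myprop}
\begin{proof}
It suffices to show that the residue field of $F^*$ has a finite $p$-basis. We then apply \ref{lem:saturated} to its lifts, together with a uniformizer in the discrete case.

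Suppose that $F^*$ has a $p$-independent tuple of $m=\dim\wh\Omega^1_F+2$ units, and let $\eps=1/4$. Inverting some of these units if necessary, we get $t_1,\dots,t_m\in\cO_F$ with $|t_i|\geq p^{-\eps}$ which satisfy \eqref{eq:approx}. Let $s_i^p=t_i$ and $L=F(s_1,\dots,s_m)$. Taking $p$-th powers shows that the $s^\alpha$ form an $\eps$-orthogonal $F$-basis of $L$. So the $F$-linear map $s^\alpha\mapsto\alpha_is^\alpha$ induces an $\cO_F$-linear derivation $\cO_L\to L/L_{\leq p^{2\eps-1}}$. We obtain $\cO_L$-linear maps
\[
\Delta_i:\Omega_L\longrightarrow L/L_{\leq p^{2\eps-1}}
\]
which kill $\Omega_F$ and $\df s_l$ for $l\neq i$, and send $\df s_i$ to $s_i$.

The completion of $\Omega_F/\Omega_F[p^\infty]$ is torsion-free of rank $m-2$. Hence there are two vectors $a\in\cO_F^m$, independent modulo $\ak m_F$, with $\sum a_i\df t_i\in p\Omega_F+\Omega_F[p^\infty]$. For each of them,
\[
\sum a_is_i^{p-1}\df s_i\in\Omega_F+\Omega_L[p^\infty].
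\]
One of the two torsion elements is a multiple of the other (\ref{para:dlog}). So there is $a\in\cO_L^m$, with some $a_i$ a unit, such that $\sum a_ls_l^{p-1}\df s_l\in\cO_L\Omega_F$. Applying $\Delta_i$ gives $|t_i|\leq p^{2\eps-1}<p^{-\eps}$, a contradiction.
\end{proof}

\begin{myprop}\label{prop:pure}
If $\dim\wh\Omega^1_F<\infty$, then $X_n(F^*)\to X_n(F)^*$ is pure.
\end{myprop}
\begin{proof}
Let $t$ be an orthogonal $p$-basis of $K=F^*$, and let $M\subseteq X_n(K)$ be a model as in \ref{thm:model}. Suppose that an extension of complete fields $K\to K'$ sends $t$ to an orthogonal $p$-basis. Using the image of $e$, we see that $M\wh\otimes_KK'$ is a model for $K'$. The map $M\to M\wh\otimes_KK'$ is pure by the explicit form of $M$. So $X_n(K)\to X_n(K')$ is pure.

There are two such extensions $K\to K^*$. One is the diagonal, as \ref{defn:pbasis} passes to ultrapowers. The other is the ultrapower $\iota:F^*\to K^*$ of $F\to K$. Indeed, \eqref{eq:approx} extends from $F$ to $K$, so $\iota(t)$ is $p$-independent, and \ref{lem:saturated} applies. The following square commutes, as one checks on elementary cochains:
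\[
\begin{array}{ccc}
X_n(K)&\longrightarrow&X_n(F)^*\\
{\scriptstyle\iota}\big\downarrow&&\big\downarrow\\
X_n(K^*)&\longrightarrow&X_n(K)^*.
\end{array}
\]
The left arrow is pure, so it suffices to show that the bottom arrow is pure.

The map $M^*\to X_n(K)^*$ is a strict quasi-isomorphism. Indeed, the cone of $M\to X_n(K)$ satisfies $\beta=\|\cdot\|$ on cocycles, and this property passes to ultrapowers. So, using the model given by the diagonal, we may replace the bottom arrow by $M\wh\otimes_KK^*\to M^*$. The projections of $M$ onto its summands of dimension $1$ or $2$ extend to $M^*$ with norm $\leq1$. Hence, if $x\in M\wh\otimes_KK^*$ has a primitive $y\in M^*$, then each component of $x$ has a unique primitive in its summand (chosen to be zero if the component is zero), of norm $\leq\|y\|$. The sum of these primitives converges, because the ratios in \ref{thm:model} are bounded below. This proves purity.
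\end{proof}

\section{Computation of the Lattices and the Torsion}\label{sec:final}
We transfer the model to arbitrary fields in the form of an approximation statement, and deduce the remaining parts of the main theorem (see \ref{thm:lattice} and \ref{thm:torsion}).

\begin{myprop}\label{prop:approx}
We have $\ak e_F\geq c+1$. Let $x\in X^q_n(F)$ satisfy $\|x\|<r$ and $\|\partial x\|<s\leq r$.
\begin{enumerate}
\item If $n=q$, then $x=w+\partial y+z$, where $w$ is a symbol of size $<r$, $\|y\|<p^cr$ and $\|z\|<p^cs$.
\item If $n\neq q$ and $\ak e_F<\infty$, then $x=\log\chi\cup w+\partial y+z$, where $\|z\|<p^{\ak e_F+v_p(n-q)}s$. Here $w$ is a symbol of size $<p^{\ak e_F}r$ if $n=q-1$, and $w=0$ otherwise.
\end{enumerate}
\end{myprop}
\begin{proof}
Assume first that $F$ is complete with an orthogonal $p$-basis. Then $\ak e_F\geq c+1$ by \ref{cor:model}. By \ref{thm:model}, the inclusion of $M_n$ is a quasi-isomorphism on the quotients $(-)_{<r}/(-)_{<s}$. So we may assume that $x\in M_n$, and we expand it in the orthogonal basis.

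The terms $u_{a,I}$ with $a\neq0$ have norm $<p^cs$, and go into $z$. The terms $v_{a,I}$ with $a\neq0$ add up to $\partial y$ with $\|y\|<p^cr$. It remains to treat $a=0$. In case (1), the cochains $u_{0,I}=\kappa_I$ and $v_{0,I}=\sum\lambda_i\kappa_i\cup\kappa_I$ have norms $1$ and $|\lambda|$, so these terms form a symbol of size $<r$. In case (2), the terms $u_{0,I}$ have norm $<p^{\ak e_F+v_p(n-q)}s$. The $v_{0,I}$ are coboundaries unless $n=q-1$. If $n=q-1$, they have norm $p^{-\ak e_F}$ and are cohomologous to $\log\chi\cup\kappa_I$ by \ref{lem:log}.

Next assume that $\dim\wh\Omega^1_F<\infty$. By \ref{prop:ultra-basis}, the decomposition exists over $F^*$. By \ref{lem:ultra}, its terms are represented by sequences of terms of the same kind over $F$. We let $z^{(j)}$ absorb the error, which tends to $0$. The required strict inequalities then hold for almost all $j$.

In general, $F$ is the filtered union of its subfields $F'$ which are algebraically closed in $F$ and of finite transcendence degree over $\bb{Q}_p$. Each $F'$ is Henselian, with $\dim\wh\Omega^1_{F'}<\infty$. The maps $G_F\to G_{F'}$ are surjective, so $X_n(F')\to X_n(F)$ is isometric and $\ak e_{F'}\leq\ak e_F$. The union of the images contains the elementary cochains, hence is dense. We conclude by approximating $x$.
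\end{proof}

\begin{mythm}\label{thm:lattice}
For $\omega\in\wh\Omega^q_F$, the class $\kappa(\omega)$ has norm $\|\omega\|$. If $F$ is arithmetic, the class $\log\chi\cup\kappa(\omega)$ has norm $p^{-\ak e_F}\|\omega\|$.
\end{mythm}
\begin{proof}
The upper bounds follow from the definition of the K\"ahler norm and from \ref{lem:log}. Conversely, represent the class by a cocycle of norm $<r$, and apply \ref{prop:approx} with $s$ small. The remainder $z$ is an arbitrarily small cocycle, so we can iterate. The symbols obtained have size $<r$, resp.\ $<p^{\ak e_F}r$, and their sizes tend to $0$. They define $\omega'\in\wh\Omega^q_F$ which satisfies the same bound and has the same image as $\omega$. By \ref{thm:he} and \ref{prop:dichotomy}, $\omega'=\omega$.
\end{proof}

\begin{myprop}\label{prop:d=e}
We have $\ak e_F=\ak d_F+c$.
\end{myprop}
\begin{proof}
By \ref{para:e}, we may assume that $F$ is arithmetic. Let $a_l\in F$ and $b_l\in F^\times$ satisfy $\sum a_l\df\log b_l=0$ in $\Omega^1_{F/\bb{Q}_p}$. Then $f=\sum a_l\df\log b_l^\flat$ lies in $C(1)$, and $\partial f=\sum a_l\kappa(b_l)$. If all $a_l\in\cO_F$, then $f$ projects to a torsion element of $\omega_F$, whose annihilator has valuation $\max(0,\log_p\|f\|-c)$. All torsion elements arise in this way. Hence $\ak e_F\geq\ak d_F+c$, and in general $\|f\|\leq p^{\ak d_F+c}\max|a_l|$.

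Conversely, let $e\in C(1)$ and $r>\|\partial e\|$. By \ref{prop:approx}.(1), we have $\partial e=w+\partial y+z$, where $w=\sum a_l\kappa(b_l)$ has size $<r$, $\|y\|<p^cr$, and $z$ is arbitrarily small. By \ref{thm:lattice}, the form $\sum a_l\df\log b_l$ has norm $\leq\|z\|$. After moving a small symbol from $w$ to $z$, we may assume that this form is zero. Then $w=\partial f$ with $\|f\|<p^{\ak d_F+c}r$, and $\|e-f-y\|\leq p^{\ak e_F}\|z\|$. Thus $\|e\|\leq p^{\ak d_F+c}r$.
\end{proof}

\begin{mylem}\label{lem:lower}
Let $0\neq f\in C(m)$ satisfy $\|\partial f\|\leq p^{-b}\|f\|$ with $b>0$. Let $w\in X^q_{n-m}(F)$ be a cocycle and $x\in X^q_n(F)$ a coboundary such that, for some $\eps>0$,
\[
\|[w]\|\geq p^{-\eps}\|w\|,\qquad\|x-f\cup w\|<p^{-\eps}\|f\|\,\|w\|.
\]
Then $x\neq0$ and $\beta(x)\geq p^{b-\eps}\|x\|$.
\end{mylem}
\begin{proof}
We have $\|x\|=\|f\|\,\|w\|\neq0$. If $x=\partial y$, then $w$ is cohomologous to $f^{-1}\cup(f\cup w-x)-\partial(f^{-1})\cup y$. The first term has norm $<\|[w]\|$. Therefore $p^{-\eps}\|w\|\leq p^{-b}\|y\|/\|f\|$.
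\end{proof}

\begin{mythm}\label{thm:torsion}
The numbers $\tau^q_i(n)$ are as stated in {\rm\ref{thm:main}.(3)}.
\end{mythm}
\begin{proof}
Put $m=n-q+1$ and $h=\ak e_F+v_p(m)$. By \ref{prop:d=e}, $h$ is the first number of the list. We apply \ref{prop:approx} in degree $q-1$, where $z$ is a primitive of $\partial x$. If $F$ is not arithmetic, multiplication by a power of a nonzero element of $C(1)^G$ first reduces us to $m=0$. We obtain
\begin{equation}\label{eq:upper}
\tau_1^q(n)\leq h\ \text{ if }h<\infty,\qquad\tau_1^q(n)\leq c\ \text{ if }h=\infty.
\end{equation}

\emph{Case 1: $d_F<\infty$.} Put $K=F^*$. By \eqref{eq:upper}, small coboundaries have small primitives. This has two consequences. First, $H^q(X_n(F)^*)=H^q(X_n(F))^*$. Second, a bounded sequence of coboundaries $x=(x^{(j)})$ satisfies $\beta(x)=\lim\beta(x^{(j)})$ in $X_n(F)^*$. By \ref{prop:pure}, the same formula holds in $X_n(K)$ when $x$ lies there.

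If $\beta\geq p^b\|\cdot\|$ on an $i$-dimensional space $V$ of coboundaries over $F$, then the same holds on $V^*=V\otimes_{\wh F}K\subseteq X_n(K)$. Conversely, let it hold on the span of independent coboundaries $\partial y_1,\dots,\partial y_i$ over $K$, and let $\eps>0$. For almost all $j$, the $\partial y_l^{(j)}$ are independent and $\beta\geq p^{b-\eps}\|\cdot\|$ on their span. Otherwise, normalized counterexamples would give one over $K$. So $F$ and $K$ have the same numbers $\tau_i^q(n)$.

By \ref{cor:model}, these are given by the list, with $d$ the length of an orthogonal $p$-basis of $K$. It remains to see that $d=d_F$. The map $H^1(X_1(K))\to H^1(X_1(F))^*=\wh\Omega^1_F\otimes_{\wh F}K$ is injective by \ref{prop:pure}, and surjective because its image contains the diagonal. As $\ak e_K=\ak e_F$, we get $d=d_F$ from \ref{cor:model}.

\emph{Case 2: $d_F=\infty$.} Fix $N\geq1$ and a small $\eps>0$. By the Hahn--Banach theorem, $N$ independent elements of $\wh\Omega^1_F$ admit dual bounded functionals with values in a spherically complete extension of $\wh F$. Their determinant shows that $\wh\Omega^N_F\neq0$. By the definition of the K\"ahler norm, there are then $b_1,\dots,b_N\in F^\times$ with $\|\df\log b_1\wedge\dots\wedge\df\log b_N\|\geq p^{-\eps}$. Wedging with complementary monomials gives, in each degree,
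\begin{equation}\label{eq:wedge}
\Big\|\sum_Ia_I\,\df\log b_I\Big\|\geq p^{-\eps}\max|a_I|.
\end{equation}
Let $W$ be the span of the cocycles $\kappa(b_{i_1})\cup\dots\cup\kappa(b_{i_{q-1}})$ with $1<i_1<\dots<i_{q-1}\leq N$. It has dimension $\binom{N-1}{q-1}$.

Suppose that $h<\infty$. Choose $e\in C(1)$ with $\|\partial e\|\leq p^{\eps-\ak e_F}\|e\|$ and $e\neq0$. For $0\neq w'\in W$, put
\[
f=e^m,\qquad w=\ell_e\cup w',\qquad x=m^{-1}\partial(e^m\cup w').
\]
We have $\partial(e^m)=e^m\cup(\exp(m\ell_e)-1)$. So $\|\partial f\|\leq p^{\eps-h}\|f\|$ and $\|x-f\cup w\|\leq p^{\eps-1}\|f\|\,\|w\|$. Moreover, $\|[w]\|\geq p^{-2\eps}\|w\|$ by \ref{thm:lattice} and \eqref{eq:wedge}. By \ref{lem:lower} and \eqref{eq:upper}, we get $\tau_1^q(n)=h$, and $\tau_i^q(n)=h$ for all $i$ if $q\geq2$.

Suppose that $h=\infty$ and $q\geq2$. We may assume that $n=q-1$. For $0\neq w'\in W$, put
\[
f=\pi_1b_1^{1/p}\otimes\zeta^{\otimes(-1)},\qquad w=\kappa(b_1)\cup w',\qquad x=\partial(b_1^{1/p}\cup w').
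\]
Since $\zeta_p^a-1\equiv a\pi_1$ modulo $\pi_1^2$ for $a\in\bb{Z}_p$, we have $\|\partial f\|\leq p^{-c}\|f\|$ and $\|x-f\cup w\|\leq p^{\eps-c}\|f\|\,\|w\|$. Also $\|[w]\|\geq p^{-\eps}\|w\|$. By \ref{lem:lower} and \eqref{eq:upper}, $\tau_i^q(n)=c$ for all $i$.

Finally, let $q=1$. We show that $\tau_i^1(n)\geq c$ for all $i$. Let $a_l\in F$, $r=\max|a_l^pb_l|$ and $y=\sum a_l^pb_l$. By \eqref{eq:wedge}, $|y|\geq\|\df y\|\geq p^{-\eps}r$. As $|(\sum a_lb_l^{1/p})^p-y|\leq r/p$, the $b_l^{1/p}$ are $\eps$-orthogonal. Hence $\|\partial f\|\leq p^{\eps-c}\|f\|$ on the $N$-dimensional span of the $b_l^{1/p}\pi_1^{-n}\otimes\zeta^{\otimes n}$. The space $C(n)^G$ has dimension $\leq1$, so this span has a subspace of dimension $N-1$ which is $\eps$-orthogonal to it. On the image of that subspace under $\partial$ we have $\beta\geq p^{c-2\eps}\|\cdot\|$, as required.

It remains to check that $\tau_2^1(n)\leq c$. Otherwise there is a plane in $C(n)$ on which $\|\partial f\|\leq p^{-b}\|f\|$ for some $b>c$. Take an $\eps$-orthogonal basis $f,f'$ of it, with $\eps<b-c$. Since $\tau_1^1(0)\leq c$, the distance from $f/f'$ to $\wh F$ is at most $p^{c-b}|f/f'|$. This contradicts $\eps$-orthogonality, and completes the proof.
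\end{proof}

\end{document}
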